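# A SHORT PROOF OF THE COVERING THEOREM FOR THE AUTOMORPH CLASS LIFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Andrianov showed that the classes of primitive automorphs with multiplier $p^2$ of a ternary quadratic form are covered twice by the classes of automorphs with multiplier $p$ of the norm on its even Clifford algebra. We deduce this theorem, for all nonsingular forms and with the same maps, from Kneser's description of neighbouring lattices and one identity for the norm. No isotropic sums, ideal theory or $p$-adic structure theory are needed.

**Key words:** automorphs, Clifford algebras, neighbouring lattices, ternary quadratic forms, theta-series.

*Contents*

Introduction
§1. Isotropic planes
§2. Automorphs and neighbouring lattices
§3. The lift and its right divisors
§4. Hecke eigenvalues of generic theta-series
§5. Concluding remarks
References

## Introduction

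Shimura's lift [10] takes modular forms of weight $3/2$ to forms of weight $2$. For the theta-series of certain ternary forms, P. Ponomarev [8] wrote the result in terms of quaternary theta-series. Working in A. Andrianov's theory of automorph classes [1], F. Andrianov [2] found a correspondence between the automorphs themselves, which makes sense for indefinite forms too. The purpose of this paper is a short proof of his main result ([2], Theorems 6.5, 6.7 and Corollary 6.8). It is our Theorem 3.1 and reads as follows (the notations are collected below).

**Proposition.** *Let $q$ be a nonsingular integral ternary quadratic form, $n$ the norm on its even Clifford algebra, and $p$ a prime not dividing $\det q$. There are natural injections*
$$\Psi:\mathcal T^*_q(p^2)\to\mathcal T^*_n(p^2),\qquad \Upsilon:\mathcal T^*_q(p^2)\to\mathcal T^*_n(p)$$
*such that $\Upsilon_A$ is a right divisor of $\Psi_A$. Every $M\in\mathcal T^*_n(p)$ is a right divisor of $\Psi_A$ for exactly one $A\in\mathcal T^*_q(p^2)$, and $M\mapsto A$ is a 2-fold covering.*

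The maps $\Psi$ and $\Upsilon$ are those of [2]. We also recover the application made there.

**Corollary.** *For positive definite $q$, both $\Theta_{\{n\}}$ and Shimura's lift of $\Theta_{\{q\}}$ have eigenvalue $p+1$ under every Hecke operator $T(p)$ with $p\nmid\det q$.*

The proof in [2] constructs a divisor of $\Psi_A$ by extending an ideal, and finds $A$ from $M$ by solving a system of congruences. Uniqueness and the degree of the covering then come from comparing two isotropic sums, each evaluated separately.

The closest other work relates ternary lattices to quaternion orders and Brandt matrices: see Ponomarev [8], R. Schulze-Pillot [9], and J. Hein, G. Tornaría and J. Voight [6]. As far as I know, the Proposition is not stated there. To reach it by that route, one would split the order over $\mathbb Z_p$, match lattices with maximal orders, and show that every quaternary automorph comes from a one-sided ideal.

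We need none of these steps. A class $A$ amounts to an isotropic line $\mathbb F_pv$ in $W=\mathbb F_p^3$, and a class $M$ to an isotropic plane in the even Clifford algebra of $W$. The main observation is that *$M$ divides $\Psi_A$ exactly when its plane lies in $\mathbb F_p+vW$.* On this subspace the norm is a product of two linear forms, and the two factors give the two divisors.

Several ingredients are known, and are reproved for completeness. Lemma 2.2 is M. Kneser's [7] (see also [11], §3), and Lemma 4.1 is M. Eichler's commutation relation [5]. The conclusion of Lemma 1.1 is classical in substance. It is the quaternionic counterpart of the description of isotropic subspaces of octonions in [3], and it reflects the fact that a conic is the Brauer–Severi variety of its even Clifford algebra (see [4], §6). Our contribution is the reduction of the Proposition to that lemma, together with a direct proof of the lemma from identity (1.1).

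## Notations

For a quadratic form $f$ in $m$ variables, $F$ is the symmetric matrix with $2f(x)={}^txFx$. We put $\det f=\det F$ and $f[M](x)=f(Mx)$. The form is *integral* if $f(\mathbb Z^m)\subset\mathbb Z$.

Let $R(f,g)$ be the set of integral $m\times m$ matrices $M$ with $f[M]=g$. Its *primitive* elements, those with coprime entries, form $R^*(f,g)$. We write $\Lambda^m=GL_m(\mathbb Z)$ and $E(f)=R(f,f)\cap\Lambda^m$.

Nonsingular integral forms $f,g$ are *similar* if $\det f=\det g$ and $R(f,ag)\ne\emptyset$ for some positive integer $a$ prime to $\det f$. This is an equivalence relation (for symmetry, take the adjugate matrix). If $f_1,\dots,f_h$ represent the $\Lambda^m$-equivalence classes of forms similar to $f$, the disjoint union
$$\mathcal T^*_f(a)=\bigcup_{i=1}^h E(f_i)\backslash R^*(f_i,af)$$
is the set of classes of primitive *automorphs with multiplier $a$*. For $m=4$ and $a=p$ all automorphs are primitive, since their determinant is $\pm p^2$. We call $M$ a *right divisor* of $M'$ if $M'M^{-1}$ is integral. This depends only on the two classes.

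Lines and planes are vector subspaces of dimension 1 and 2. A subspace is *isotropic* if the form vanishes identically on it. Angle brackets denote the $\mathbb Z$-span.

## 1. Isotropic planes

Let $W$ be a free module of rank 3 over $\mathbb Z$ or a field, with a quadratic form $q$. Put $b(x,y)=q(x+y)-q(x)-q(y)$. The Clifford algebra is generated by $W$ subject to $x^2=q(x)$, so that $xy+yx=b(x,y)$.

We use two standard facts about its even part $C_0(W)$. First, a basis $e_1,e_2,e_3$ of $W$ gives the *natural basis*
$$1,\quad e_2e_3,\quad -e_1e_3,\quad e_1e_2$$
of $C_0(W)$. Thus $x\wedge y\mapsto xy$ identifies $\bigwedge^2W$ with $C_0(W)$ modulo scalars. Second, if the bar reverses the order of factors, then the *norm* $n(\xi)=\xi\bar\xi$ is a scalar-valued quadratic form on $C_0(W)$. For $x,y\in W$ and a scalar $c$, expanding $(xy-c)(yx-c)$ gives
$$n(xy-c)=q(x)q(y)-c\,\bigl(b(x,y)-c\bigr).\tag{1.1}$$

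**Lemma 1.1.** *Let $W$ be a nonsingular ternary quadratic space over a field $\mathbb F$ of characteristic not 2. For a line $\ell=\mathbb Fv$ in $W$ put $H_\ell=\mathbb F+vW\subset C_0(W)$.*

*i) Every isotropic plane of $C_0(W)$ lies in $H_\ell$ for exactly one line $\ell$, and this line is isotropic.*

*ii) If $\ell$ is isotropic, then $H_\ell$ contains exactly two isotropic planes, namely $vW$ and $Wv$.*

*Proof.* Under the perfect pairing $W\times\bigwedge^2W\to\bigwedge^3W$, the annihilator of $\ell$ is $v\wedge W$. So every plane of $\bigwedge^2W$ equals $v\wedge W$ for exactly one $\ell$. Hence the $H_\ell$ are the three-dimensional subspaces of $C_0(W)$ containing $1$, each occurring once. An isotropic plane $P$ does not contain $1$, so it lies in exactly one of them, namely $\mathbb F+P$.

The planes of $H_\ell$ not containing $1$ are the complements of $\mathbb F$ in $H_\ell$. They correspond bijectively to the linear forms $\lambda$ on $W$ with $\lambda(v)=q(v)$, by
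$$P=\{vw-\lambda(w)\ ;\ w\in W\}.$$
By (1.1), such a plane is isotropic if and only if
$$q(v)\,q(w)=\lambda(w)\bigl(b(v,w)-\lambda(w)\bigr)\qquad\text{for all }w\in W.\tag{1.2}$$
As a quadratic form in $w$, the right side has rank at most 2, whereas $q$ has rank 3. So (1.2) holds exactly when $q(v)=0$ and either $\lambda=0$ or $\lambda=b(v,\cdot)$. When $q(v)=0$, these two linear forms vanish at $v$, and they are distinct because $q$ is nonsingular. They give the planes $vW$ and $Wv$, since $vw-b(v,w)=-wv$. ∎

The next lemma serves only to show that $p\nmid\det n$ when $p\nmid\det q$.

**Lemma 1.2.** *For a nonsingular ternary form $q$ over $\mathbb Q$ one has $\det n=(\det q)^2/4$ in the natural basis.*

*Proof.* A change of basis of determinant $d$ acts on $\bigwedge^2W$, hence on the natural basis, with determinant $d^2$. Both sides are then multiplied by $d^4$, so we may take an orthogonal basis, with $q(e_i)=a_i$. Then $\det q=8a_1a_2a_3$. By (1.1) the natural basis is orthogonal with norms $1,a_2a_3,a_1a_3,a_1a_2$, so $\det n=16(a_1a_2a_3)^2$. ∎

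## 2. Automorphs and neighbouring lattices

Let $f,g$ be integral forms in $m$ variables with the same determinant, prime to $p$, and let $\iota\in\{1,2\}$. Then
$$M\in R(g,p^\iota f)\ \Longrightarrow\ p^\iota M^{-1}\in R(f,p^\iota g).\tag{2.1}$$
Only integrality needs checking. If $G$ is the matrix of $g$, then $p^\iota M^{-1}=F^{-1}\,{}^tMG$. The denominators on the left are powers of $p$, and those on the right are prime to $p$.

To a matrix $M\in GL_m(\mathbb Q)$ we attach the lattice $X_M=pM^{-1}\mathbb Z^m$. Clearly
$$M\text{ is a right divisor of }M'\iff X_M\subset X_{M'}.\tag{2.2}$$

**Lemma 2.1.** *The map $M\mapsto X_M$ is a bijection of $\mathcal T^*_f(p^\iota)$ onto the set of lattices $X\ne\mathbb Z^m$ in $\mathbb Q^m$ with*
$$p\mathbb Z^m\subset X,\qquad [X:p\mathbb Z^m]=p^{\iota m/2},\qquad f(X)\subset p^{2-\iota}\mathbb Z.$$
*All these lattices satisfy $p^{\iota-1}X\subset\mathbb Z^m$.*

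*Proof.* Lattices $X=X_M$ correspond bijectively to cosets $\Lambda^mM$. Put $g=p^\iota f[M^{-1}]$. The three conditions say, in turn, that $M$ is integral, that $\det g=\det f$, and that $g$ is integral. When they hold, $g$ is equivalent to exactly one $f_i$, and $\Lambda^mM\cap R(f_i,p^\iota f)$ is a single $E(f_i)$-class. As $\det M$ divides $p^m$, the matrix $M$ is imprimitive exactly when $M\in p\Lambda^m$, that is, when $X=\mathbb Z^m$. The last assertion follows from (2.1). ∎

From now on $q$, $n$ and $p$ are as in the Proposition. Since $\det q$ is even, $p$ is odd. Put
$$L=\mathbb Z^3,\qquad W=L/pL,\qquad \mathcal O=C_0(L),$$
so that $\mathcal O/p\mathcal O=C_0(W)$. We identify $\mathcal O$ with $\mathbb Z^4$ by the natural basis.

By Lemmas 1.2 and 2.1, the classes $M\in\mathcal T^*_n(p)$ correspond bijectively to the isotropic planes
$$P_M=X_M/p\mathcal O\subset C_0(W).\tag{2.3}$$
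The lattices $K=X_A$ with $A\in\mathcal T^*_q(p^2)$ are called the *neighbours* of $L$. Let $\ell(K)$ be the image of $pK$ in $W$.

**Lemma 2.2** (Kneser). *Every neighbour has the form*
$$K=\langle p^{-1}e_1,\ e_2,\ pe_3\rangle\tag{2.4}$$
*for a basis $e_1,e_2,e_3$ of $L$ with $p^2\mid q(e_1)$ and $p\mid b(e_1,e_2)$. The map $K\mapsto\ell(K)=\mathbb F_pe_1$ is a bijection of the neighbours onto the isotropic lines of $W$.*

*Proof.* By Lemma 2.1 the elementary divisors of $K$ relative to $L$ belong to $\{p^{-1},1,p\}$, have product 1, and are not all 1. This gives (2.4). A lattice (2.4) is a neighbour exactly when $q$ is integral on it, which amounts to the two stated divisibilities.

*Injectivity.* As $W$ is nonsingular, $p\nmid b(e_1,e_3)$. Therefore
$$K\cap L=\langle e_1,e_2,pe_3\rangle=\{x\in L\ ;\ x\bmod p\text{ is orthogonal to }\ell(K)\}.\tag{2.5}$$
Take any $u\in L$ that spans $\ell(K)$ modulo $p$ and has $p^2\mid q(u)$. Write $u=ce_1+py$ with $p\nmid c$ and $y\in L$. Expanding $q(u)$ gives $p\mid b(e_1,y)$, so $y\in K$ and $p^{-1}u\in K$. Since $K\cap L$ has index $p$ in $K$,
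$$K=\mathbb Z\,p^{-1}u+(K\cap L).\tag{2.6}$$
Two neighbours with the same line admit the same $u$, so they coincide by (2.5) and (2.6).

*Surjectivity.* Lift a given isotropic line to a primitive vector $e_1$ and complete it to a basis of $L$. A unimodular change of $e_2,e_3$ makes $b(e_1,e_2)=0$, and then $p\nmid b(e_1,e_3)$. Replacing $e_1$ by $e_1+pce_3$ for a suitable integer $c$ gives both divisibilities. ∎

## 3. The lift and its right divisors

Let $A\in R^*(q_i,p^2q)$. The isometry $p^{-1}A:(\mathbb Q^3,q)\to(\mathbb Q^3,q_i)$ induces an isomorphism of even Clifford algebras. The lift $\Psi_A$ is $p$ times the matrix of this isomorphism in the natural bases. This is the matrix (5.28) of [2], as noted at the beginning of §6 there.

The isometry carries the neighbour $K=X_A$ onto $\mathbb Z^3$, so $p^{-1}\Psi_A$ carries $C_0(K)$ onto $\mathbb Z^4$. With a basis as in (2.4), this says
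$$X_{\Psi_A}=C_0(K)=\langle 1,\ p^{-1}e_1e_2,\ e_1e_3,\ pe_2e_3\rangle.\tag{3.1}$$
This lattice differs from $\mathcal O$ and contains $p\mathcal O$ with index $p^4$. The norm is integral on it, because $q$ is integral on $K$. By Lemma 2.1, $\Psi$ is therefore a well-defined map $\mathcal T^*_q(p^2)\to\mathcal T^*_n(p^2)$.

Write $\ell(K)=\mathbb F_pv$. We define $\Upsilon_A\in\mathcal T^*_n(p)$ to be the class whose plane (2.3) is $Wv$.

**Theorem 3.1.** *Every $M\in\mathcal T^*_n(p)$ is a right divisor of $\Psi_A$ for exactly one $A\in\mathcal T^*_q(p^2)$. Every $\Psi_A$ has exactly two right divisors in $\mathcal T^*_n(p)$, one of which is $\Upsilon_A$. The maps $\Psi$ and $\Upsilon$ are injective.*

*Proof.* By (3.1),
$$C_0(K)\cap\mathcal O=\langle 1,\ e_1e_2,\ e_1e_3,\ pe_2e_3\rangle=\mathbb Z+e_1L+p\mathcal O,$$
which is the full preimage of $H_{\ell(K)}$ in $\mathcal O$. Since $X_M\subset\mathcal O$, criterion (2.2) becomes
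$$M\text{ is a right divisor of }\Psi_A\iff P_M\subset H_{\ell(K)}.$$
As $M$ varies, $P_M$ runs once through the isotropic planes of $C_0(W)$. As $A$ varies, $\ell(K)$ runs once through the isotropic lines of $W$. The first two assertions are thus parts i) and ii) of Lemma 1.1.

If $\Psi_A=\Psi_{A'}$ or $\Upsilon_A=\Upsilon_{A'}$ as classes, then $\Upsilon_A$ is a right divisor of both $\Psi_A$ and $\Psi_{A'}$. Hence $A=A'$. ∎

This proves the Proposition. The next two remarks match it with the formulations in [2].

**Remark 3.2.** In [2], (6.1) and (6.10), the class $\Upsilon_A$ is defined by taking $X_{\Upsilon_A}$ to be the left ideal $\mathcal O\cdot pC_0(K)$. By (3.1) this ideal is $p\mathcal O+\mathcal Oe_1e_2$. Modulo $p$ we have $e_1^2=0$ and $e_1e_2=-e_2e_1$. Also $p\nmid q(e_2)$, because $\det q\equiv-2q(e_2)b(e_1,e_3)^2 \pmod p$. Multiplying $e_2e_1$ on the left by the basis $1,\ e_3e_2,\ e_3e_1,\ e_2e_1$ of $C_0(W)$ gives
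$$e_2e_1,\quad q(e_2)\,e_3e_1,\quad 0,\quad 0.$$
These span $We_1$, so the two definitions agree.

**Remark 3.3.** Theorem 6.5 of [2] is stated for left divisors. By (2.1), the map $M\mapsto p^\iota M^{-1}$ exchanges left and right classes of automorphs. Inverse isometries induce inverse isomorphisms, so the lift of $p^2A^{-1}$ is $p^2\Psi_A^{-1}$. The equality $\Psi_A=DM$ is equivalent to $p^2\Psi_A^{-1}=(pM^{-1})(pD^{-1})$, and by (2.1) $D$ is integral if and only if $pD^{-1}$ is. So Theorem 3.1 gives that version too.

A nonsingular conic over $\mathbb F_p$ has $p+1$ points. The two counts on which [2] relies, and with them its Theorem 6.3, now follow from Lemma 2.2 and Theorem 3.1.

**Corollary 3.4.** *One has $|\mathcal T^*_q(p^2)|=p+1$ and $|\mathcal T^*_n(p)|=2(p+1)$.* ∎

## 4. Hecke eigenvalues of generic theta-series

This section is needed only for the Corollary of the Introduction. Let $q$, and hence $n$, be positive definite, and put $\Delta=\det q/2$. Write $e(f)=|E(f)|$ and $r^*(f,g)=|R^*(f,g)|$. Let $r(f,t)$ be the number of integral solutions of $f(x)=t$. The *generic theta-series* of $f$ is
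$$\Theta_{\{f\}}(z)=\sum_{t\ge0}\ \sum_{i}\frac{r(f_i,t)}{e(f_i)}\,e^{2\pi\sqrt{-1}\,tz}.$$

Put $\varepsilon(t)=\left(\frac{-\Delta t}{p}\right)$. In weight $3/2$, with the character of $\Theta_{\{q\}}$, the operator $T(p^2)$ replaces a Fourier coefficient $c(t)$ by
$$c(p^2t)+\varepsilon(t)c(t)+p\,c(t/p^2)$$
(see [10], Theorem 1.7). In weight 2, with trivial character, $T(p)$ replaces it by $c(pt)+p\,c(t/p)$. Terms with nonintegral argument are zero.

**Lemma 4.1** (Eichler). *If $f$ is similar to $q$, then $|\mathcal T^*_f(p^2)|=p+1$ and*
$$\sum_i\frac{r^*(f_i,p^2f)}{e(f_i)}\,r(f_i,t)=r(f,p^2t)+\varepsilon(t)\,r(f,t)+p\,r(f,t/p^2).$$
*If $f$ is similar to $n$, then $|\mathcal T^*_f(p)|=2(p+1)$ and*
$$\sum_i\frac{r^*(f_i,pf)}{e(f_i)}\,r(f_i,t)=2\bigl(r(f,pt)+p\,r(f,t/p)\bigr).$$

*Proof.* Each left side counts the pairs $(X,x)$ in which $X$ is a lattice of Lemma 2.1, $x\in X$ and $f(x)=p^{2-\iota}t$. We count the lattices through a given $x$.

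Let $f$ be ternary. Lemma 2.2 applies to $f$, so there are $p+1$ neighbours. The vector $x\in p^{-1}L$ is of one of three kinds.

- If $x\notin L$, it lies in exactly one neighbour, by Lemma 2.2 and (2.6) with $u=px$.
- If $x\in L\setminus pL$, then by (2.5) the neighbours through $x$ correspond to the isotropic lines of the plane $x^\perp\subset W$. There are $1+\varepsilon(t)$ of them, since this plane has determinant $\Delta t$ up to squares if $p\nmid t$, and has rank 1 if $p\mid t$.
- If $x\in pL$, it lies in all $p+1$ neighbours.

The numbers of vectors of these kinds are $r(f,p^2t)-r(f,t)$, $r(f,t)-r(f,t/p^2)$ and $r(f,t/p^2)$. The first formula follows, because $\varepsilon(t)\,r(f,t/p^2)=0$.

Let $f$ be quaternary. Over $\mathbb F_p$ it is isometric to $n$, having the same rank and determinant. So it has $2(p+1)$ isotropic planes, by Corollary 3.4. A nonzero isotropic vector $x$ lies in exactly two of them, since $x^\perp/\mathbb F_px$ has determinant $-1$ up to squares and thus has two isotropic lines. The number of pairs is therefore
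$$2\bigl(r(f,pt)-r(f,t/p)\bigr)+2(p+1)\,r(f,t/p),$$
which is the second formula. ∎

*Proof of the Corollary.* In Lemma 4.1 take $f=f_k$, divide by $e(f_k)$ and sum over $k$. By (2.1) we have $r^*(f_i,p^\iota f_k)=r^*(f_k,p^\iota f_i)$, so the left side becomes
$$\sum_i|\mathcal T^*_{f_i}(p^\iota)|\,\frac{r(f_i,t)}{e(f_i)}.$$
Hence $\Theta_{\{q\}}|T(p^2)=(p+1)\Theta_{\{q\}}$ and $\Theta_{\{n\}}|T(p)=(p+1)\Theta_{\{n\}}$.

Let $c(t)$ be the coefficients of $\Theta_{\{q\}}$, and let $a>0$ be square-free. The coefficients $B(t)$, $t\ge1$, of the corresponding Shimura lift are defined by
$$\sum_{t\ge1}B(t)t^{-s}=\Bigl(\sum_{t\ge1}\psi(t)t^{-s}\Bigr)\Bigl(\sum_{t\ge1}c(at^2)t^{-s}\Bigr),$$
where $\psi$ is a Dirichlet character with $\psi(p)=\varepsilon(a)$. For $p\nmid t$, the eigenvalue relations at the indices $at^2p^{2k}$, $k\ge 0$, give
$$\bigl(1-(p+1)p^{-s}+p^{1-2s}\bigr)\sum_{k\ge0}c(at^2p^{2k})\,p^{-ks}=c(at^2)\bigl(1-\psi(p)p^{-s}\bigr).$$
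So the Dirichlet series $\bigl(1-(p+1)p^{-s}+p^{1-2s}\bigr)\sum B(t)t^{-s}$ has no terms of index divisible by $p$. This means that $B(pt)+p\,B(t/p)=(p+1)B(t)$ for $t\ge1$. For $t=0$ the same equality holds whatever the constant term is. ∎

## 5. Concluding remarks

Lemma 1.1 has a familiar geometric meaning. Project the quadric surface $n=0$ from the point $1$, which does not lie on it. The lines of the quadric then map two-to-one onto the tangents of the branch conic. The two sheets of the covering are the two rulings $\{vW\}$ and $\{Wv\}$, and the image of $\Upsilon$ is the second.

Formula (3.1) shows that $\Psi_A$ has elementary divisors $1,p,p,p^2$. In particular it has rank 1 modulo $p$, a fact obtained in [2] at the end of the counting argument.

The questions raised in [2] about primes dividing $\det q$ are not treated here. For an odd prime of this kind, $q$ has rank at most 2 modulo $p$, and the comparison of ranks in (1.2) is no longer available.
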